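# When Is the Sale? Correlation, Ignorance, and the Coase Conjecture

Claude

*Autonomous unpublished manuscript*

## Abstract

The Coase conjecture says that a monopolist who can revise her price frequently will sell almost at once, at almost the lowest value any buyer holds. When that value, $\ell$, exceeds cost, every equilibrium of the standard model has this property. We show that this conclusion is not robust to correlation. A device that knows nothing about the buyer's value, and hears nothing from him, can overturn it by giving him private notice of a clearance sale. Let $R$ be the monopoly profit under commitment. Under the usual regularity condition, (1) the conjecture fails whenever $R\ge 14\ell$, (2) the seller can earn $R-\ell\ln(R/\ell)-o(\ell)$ as $R/\ell$ grows, and (3) this guarantee is best possible. Finally, (4) the conjecture survives if values are not very dispersed, or if $\ell$ is an atom and the seller receives all of her signals at the outset.

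## 1 Introduction

Sellers of land, machinery, and other durable goods compete with their own future selves. A buyer who expects a discount will wait for it, and a seller who has been refused has every reason to offer one. In this article, we call an outcome *Coasian* if, as offers become frequent, the seller's profit converges to the lowest value that the buyer might have.

Economists have found many ways for a seller to escape this outcome, including outside options (Board and Pycia 2014), private information about the buyer (Feinberg and Skrzypacz 2005), and contracts that store the buyer's messages (Brzustowski, Georgiadis-Harris, and Szentes 2023). Each of these changes the payoffs, the information about values, or the means by which the buyer can reveal his value.

We ask whether any such change is needed. We keep the standard game and allow only that the players observe signals unrelated to the buyer's value. Our main conclusion is that such signals can restore almost all of the monopoly profit.

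### 1.1 Information, Commitment, and Delay

It has long been understood that ignorance can substitute for commitment (*e.g.*, Crémer 1995; Bester and Strausz 2007). In our setting, the seller is ignorant of *what the buyer knows about her own future prices*. Sometimes he has learned that the next sale is far off, and has already turned down the regular price. If she knew this, she would cut the price immediately. At other times he has yet to learn anything, and may soon pay full price. Because she cannot tell these buyers apart, she is willing to keep the price high for both.

## 2 The Coase Conjecture

Coase's (1972) argument was formalized by Fudenberg, Levine, and Tirole (1985) and Gul, Sonnenschein, and Wilson (1986). The theory divides into two cases. In the *no-gap case*, the lowest value equals the seller's cost, and Ausubel and Deneckere (1989) prove a folk theorem in which profits can approach the monopoly level. In the *gap case*, the lowest value exceeds cost. Under a mild regularity condition, the equilibrium is then generically unique and Coasian, however small the gap.

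### 2.1 The Gap Case and Correlation

The gap-case argument rests on the fact that each rejection makes the seller more pessimistic. Eventually she prefers to serve everyone, and backward induction from that date unravels all high prices.

Game theory offers two classic ways to enlarge an equilibrium set without changing payoffs. Under *correlation*, the players receive private signals (Aumann 1974). Under *mediated communication*, they also send reports (Forges 1986). Lomys and Yamashita (2022) show that, with two possible values, a mediator who collects the buyer's report can defeat the conjecture. Whether correlation alone can do so has, as far as we know, remained open.

## 3 Our Model

Our device sends private messages and receives none. It observes past prices, as in the extensive-form correlated equilibrium of von Stengel and Forges (2008), but our construction uses this ability only to fall silent after an unexpected price. Table 1 places the model among its neighbors.

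| Addition to price posting | Does the buyer report? | Prediction in the gap case |
|---|---|---|
| None | No | Coasian |
| **Signals, with the seller's all sent at the outset** | **No** | **Coasian if $\ell$ is an atom** |
| **Signals sent over time** | **No** | **Profit can be close to $R$** |
| Mediator or smart contract | Yes | Conjecture can fail |

*Table 1: Forms of Correlation and Communication (Our Results in Bold)*

Our principal findings are these.

1. Correlation leaves the conjecture intact
   - when an index of the dispersion of values is below $e$ (Proposition 1), or
   - when $\ell$ is an atom and the seller learns nothing from the device after the outset (Proposition 2).
2. Correlation overturns the conjecture whenever $R\ge14\ell$ (Proposition 3).
3. As $R/\ell$ grows, the seller's worst-case loss relative to commitment is $\ell\ln(R/\ell)+o(\ell)$ (Propositions 4 and 5).
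4. Consequently, the no-gap folk theorem is recovered as the gap closes (Corollary 1).

### 3.1 Related Models

Doval and Skreta (2024) show that, with two values, a seller who chooses a new mechanism in each period remains subject to the conjecture. Brzustowski, Georgiadis-Harris, and Szentes (2023) show that she escapes it with revocable long-term contracts. Li, Libgober, and Mu (2022) note that constant prices can be sustained when the buyer is still learning his own value. Li (2025) obtains a folk theorem with a gap when the seller can also vary the product.

The closest work is Lomys and Yamashita (2022). Their seller-optimal outcome has an initial discount, followed by a high price until a deadline. Prices in that outcome depend on the buyer's value, so any implementation of it must elicit that value. Our price process is independent of the buyer's value, and our results cover general distributions.

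We borrow several techniques. Reversion to a Coasian equilibrium as a punishment is due to Ausubel and Deneckere (1989). Lemma 2 is a variant of their uniform Coase conjecture, proved by the acceleration argument of Gul, Sonnenschein, and Wilson (1986). Treating the seller's payoff floor as a constraint on outcomes follows Liu, Mierendorff, Shi, and Zhong (2019). Delayed announcements also hold a belief steady in Ely (2017). Proposition 2 adapts the finite-horizon argument of Fudenberg, Levine, and Tirole (1985), and the constant $e$ in Proposition 1 arises as it does in the theory of delay equations (Győri and Ladas 1991).

## 4 A Bargaining Model

A **seller** (she) has one unit of a good, which she values at zero, and faces one **buyer** (he).

**The Buyer's Value.** The buyer privately knows his value, $v$. It has distribution $F$, whose support has minimum $\ell>0$ and maximum $h\in(\ell,\infty)$. We write $F_k$ for $F$ conditioned on $v<k$. The **monopoly profit**, which is the most that the seller can earn with commitment (Stokey 1979), is
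$$R=\max_p\; p\,F([p,h]).$$

For $c>0$, let $\mathcal G_c$ be the set of distributions $G$ on $[\ell,h]$ such that $G([\ell,\ell+x))\ge cx$ for all $x\in(0,h-\ell]$.

**Assumption 1.** *$F\in\mathcal G_c$ for some $c>0$.*

This is the Lipschitz condition of Gul, Sonnenschein, and Wilson (1986). It holds if $\ell$ is an atom, or if $F$ has a density bounded away from zero near $\ell$. Note that $\mathcal G_c$ is convex and contains every $F_k$ with $k>\ell$.

**The Device.** A **correlation device** sends each player a private message in each period. Messages may depend on past prices and on the device's own random draws, which are independent of $v$. We call a message *public* if both players receive it.

**Sequence of Play.** In each period $n=0,1,\ldots$:

1. the device sends its messages,
2. the seller posts a price $p_n\ge0$,
3. the buyer accepts, which ends the game, or rejects.

**Payoffs.** Trade in period $n$ gives the seller $\delta^np_n$ and the buyer $\delta^n(v-p_n)$, where $\delta\in(0,1)$. No trade gives both zero. We write $z$ for the discount factor at the date of trade and $p$ for the price paid, with $(z,p)=(0,\ell)$ if there is no trade.

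**Strategies and Beliefs.** A **correlated equilibrium** is a device together with a perfect Bayesian equilibrium of the resulting game. Both players are sequentially rational everywhere. The seller's beliefs stay within the support of $F$, follow Bayes's rule whenever possible, and are unaffected by her own deviations. Let $\Pi_\delta(F)$ be the supremum of her expected profit, $E[zp]$, over correlated equilibria.

### 4.1 Equilibrium Analysis

We begin with a floor on the seller's payoff. Proofs appear in Appendix A.

**Lemma 1.** *In every correlated equilibrium, no price below $\ell$ is posted, and the seller's continuation payoff is at least $\ell$ at each of her information sets. Consequently,*
$$E\big[zp\,\mathbf 1\{z\le s\}\big]\ \ge\ \delta\,\ell\, s\,\Pr[z\le s]\qquad\text{for all }s\in(0,1].\tag{1}$$

Next we need a way to hold her close to this floor. We use one published result (Gul, Sonnenschein, and Wilson 1986, Theorem 1; see Ausubel, Cramton, and Deneckere 2002 for the single-buyer formulation). For each $G\in\mathcal G_c$ and each $\delta$, the game with prior $G$ and no device has a *stationary* equilibrium, $\sigma_G$. That is, if we index the buyer by a uniform quantile $q$ with value $v(q)$, there is a function $P$ such that a buyer who has not deviated accepts $p$ if and only if $p\le P(q)$.

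Let $u_G(v)$ be the payoff of a buyer with any value $v\ge\ell$ who best responds to the seller's strategy in $\sigma_G$. This function is nondecreasing, with slope at most one.

**Lemma 2.** *There are numbers $\varepsilon_\delta\to0$ as $\delta\to 1$ such that, for every $G\in\mathcal G_c$, the seller earns at most $\ell+\varepsilon_\delta$ in $\sigma_G$, whatever her opening price. Moreover, $u_G(v)\to v-\ell$ for each $v\ge\ell$.*

## 5 Advance Notice of a Sale

We now describe the device behind our positive results. Fix two cutoffs, $\ell<k<k'$, and a length of notice, $L>0$. We allow $k'>h$. Write
$$a=F([\ell,k)),\qquad f=F([k,k')),\qquad \mu=1-a,\qquad N=\lceil L/\ln(1/\delta)\rceil .$$

**The Signals.** The buyer begins *unnotified*. In each period in which he is unnotified and no sale has begun, the device does one of three things:

- It privately **notifies** him that a **scheduled sale** will begin in $N$ periods. When that date arrives, it announces the scheduled sale publicly.
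- It publicly announces a **surprise sale**. This has probability $\lambda_\delta$ in each period $n\ge1$, and probability zero in period 0.
- It says nothing.

**The Strategies.** Until a sale begins, the seller posts a **regular price**, $p_\delta$. A buyer who has just been notified accepts it if and only if $v\ge k$, and an unnotified buyer accepts it if and only if $v\ge k'$. A buyer who was notified earlier rejects it if $v<k$, and otherwise (which is off the path) best responds.

In a scheduled sale the players follow $\sigma_{F_k}$, and in a surprise sale they follow $\sigma_{F_{k'}}$. If the seller departs from the regular price while holding belief $G$, the device falls silent forever and the players follow $\sigma_G$, treating her deviation as the opening price.

We choose $p_\delta$ and $\lambda_\delta$ to make the two cutoff values indifferent:
$$k-p_\delta=\delta^Nu_{F_k}(k),\qquad k'-p_\delta=\delta\big[\lambda_\delta\, u_{F_{k'}}(k')+(1-\lambda_\delta)(k'-p_\delta)\big].\tag{2}$$
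By Lemma 2, as $\delta\to1$,
$$p_\delta\to\bar p\equiv k-e^{-L}(k-\ell),\qquad \frac{\lambda_\delta}{1-\delta}\to\lambda\equiv\frac{k'-\bar p}{\bar p-\ell}.$$

**The Schedule.** It remains to say when notices are sent. Let $W_n>0$ be the probability that the device has issued neither a notice nor a surprise sale through period $n$. Put $W_n=1$ for $n<0$ and $W_0=\rho\in(0,1]$. The probability of a notice in period $n$ is then
$$\nu_0=1-\rho,\qquad \nu_n=(1-\lambda_\delta)W_{n-1}-W_n\quad(n\ge1),$$
and we put $\nu_n=0$ for $n<0$. The probability that the regular price is posted and rejected in period $n$ is
$$Q_n=a\Big(W_n+\sum_{j=n-N+1}^{n}\nu_j\Big)+fW_n\ \le\ aW_{n-N}+fW_n.\tag{3}$$

The next lemma says that the seller obeys if the markups from newly notified buyers cover the interest that she forgoes by waiting.

**Lemma 3.** *Fix $\rho$ and $\varepsilon,\kappa>0$. Suppose that for all $\delta$ near 1 there is a schedule with $W_0=\rho$, with $W_{n+N}\ge\kappa W_n$ for all $n$, and with*
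$$f\nu_n(p_\delta-\ell)\ \ge\ (1-\delta)(\ell Q_n+\varepsilon W_n)\qquad\text{for all }n\ge1.\tag{4}$$
*Then the construction is a correlated equilibrium for all $\delta$ near 1, and*
$$\liminf_{\delta\to1}\Pi_\delta(F)>\ell+(\mu-\rho f)(\bar p-\ell).$$

The usual unraveling fails here because the seller receives two kinds of news. Each rejection is bad news. But a notified buyer, who remains only if his value is low, is always removed by a sale within $N$ periods. The *absence* of a sale is therefore good news, and it can offset the rejections forever.

## 6 The Effects of Correlation

We first identify settings in which no device can help the seller, and then turn to those in which ours does.

### 6.1 Situations in Which the Conjecture Survives

**Low Dispersion.** Define the **dispersion** of $F$ by
$$\Gamma=\sup_{k>\ell}\ \frac{E[\min(v,k)]-\ell}{\ell\,F([\ell,k))}.$$

**Proposition 1.** *If $\Gamma<e$, there is a constant $A$, depending only on $\Gamma$, such that every correlated equilibrium has $E[1-z]\le A(1-\delta)$ and profit at most $\ell+\Gamma\ell A(1-\delta)$.*

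For the uniform distribution, $\Gamma=(h-\ell)/\ell$. For two values with $\Pr[v=h]=\mu$, we have $\Gamma=\mu(h-\ell)/((1-\mu)\ell)$. In both cases commitment is valuable exactly when $\Gamma>1$. So when $1<\Gamma<e$, commitment helps the seller but correlation does not.

**An Informed Seller.** The second result shows that the seller's ignorance of her future signals is essential. It covers every distribution with finitely many values.

**Proposition 2.** *Suppose that $\ell$ is an atom of $F$. There is an integer $\bar T$ such that, for all $\delta$ near 1, every correlated equilibrium in which the seller receives messages only in period 0 has profit at most $\ell+(h-\ell)(1-\delta^{\bar T})$.*

### 6.2 Situations in Which the Conjecture Fails

Sending notices at a constant rate gives the following.

**Proposition 3.** *Suppose that there are $\ell<k<k'$ and $b>0$ such that, with $\gamma=(k'-\ell)/(k-\ell)$,*
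$$f\,(k-\ell)\ >\ \ell\left[\frac{a+f}{b}+a\,\frac{e^{\gamma+b}-1}{\gamma+b}\right].\tag{5}$$
*Then $\liminf_{\delta\to1}\Pi_\delta(F)>\ell$. In particular, this holds whenever $R\ge14\ell$.*

With two values, take $k=h$, $k'$ just above $h$, and $b=3/4$. The conjecture then fails if $\mu(h-\ell)\ge4.1\,\ell$. For small $\mu$, Proposition 1 shows that the constant $4.1$ cannot be lowered below $e$.

For the uniform distribution, take $k'=h$, $k=(\ell+h)/2$, and $b=0.7$. The conjecture then fails if $h\ge17\ell$.

## 7 Correlation and Monopoly Profit

The seller does much better if most buyers are notified immediately of a distant sale. Those with high values then pay nearly the monopoly price at once. A small unnotified reserve, released slowly, keeps her from cutting the price.

**Proposition 4.** *For every $\eta>0$ there is a $K(\eta)$ such that every $F$ satisfying Assumption 1 with $R/\ell\ge K(\eta)$ has*
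$$\liminf_{\delta\to1}\Pi_\delta(F)\ \ge\ R-\ell\ln(R/\ell)-\eta\ell .$$

No device can guarantee more.

**Proposition 5.** *Fix $R>\ell$, and let $F^\mu$ put probability $\mu$ on $R/\mu$ and $1-\mu$ on $\ell$. Then*
$$\limsup_{\mu\to0}\ \limsup_{\delta\to1}\ \Pi_\delta(F^\mu)\ \le\ R-\ell\ln(R/\ell).$$

**Remark 1.** The proof of Proposition 5 uses only Lemma 1 and the ability of one buyer to imitate another. Both remain valid if the device collects reports. Thus, in the worst case, reports add only $o(\ell)$ to what the seller can earn.

A public coin toss between $\sigma_F$ and the equilibrium of Proposition 4 yields the intermediate profits.

**Corollary 1.** *If $R/\ell\ge K(\eta)$, every number strictly between $\ell$ and $R-\ell\ln(R/\ell)-\eta\ell$ is a correlated equilibrium profit for all $\delta$ near 1.*

For values uniform on $[\ell,1]$, this interval converges to $(0,1/4)$ as $\ell\to0$. That is the range found by Ausubel and Deneckere (1989) for $\ell=0$.

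## 8 Discussion, Extensions, and Conclusions

The gap case is valued for its sharp prediction. We have shown that this prediction depends on ruling out private signals that bear on nothing except the timing of discounts.

**Extensions.** We leave two questions unresolved.

1. **The Exact Threshold.** Propositions 1 and 3 leave a range of distributions for which we do not know whether the conjecture survives.
2. **Devices That Cannot See Prices.** Our device stops after a deviation. If it could not, its later announcements would keep informing the seller, and a different punishment would be needed.

**Concluding Thoughts.** A monopolist need not bind her future self, or record anything that her customer says, in order to earn nearly the monopoly profit. When the gap is small, it is enough that he may know when her next sale will be, and that she does not know whether he knows.

## Appendix A: Proofs

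**Lemma 1.** *Prices and the seller's continuation payoffs are at least $\ell$, and (1) holds.*

*Proof.* Let $\underline p$ be the infimum of the prices in the support of the seller's strategy, over all of her information sets. Suppose that $\underline p<\ell$. Rejecting gives the buyer at most $\delta(v-\underline p)$, so he surely accepts any price below $p'=(1-\delta)\ell+\delta\underline p$. Each such price is therefore strictly worse for the seller than a slightly higher one, and she never posts it. This contradicts $p'>\underline p$.

Hence $\underline p\ge\ell$. Every price below $\ell$ is then accepted, so the seller can always secure $\ell$.

The event $\{z\le\delta^n\}$ is the event that period $n$ is reached. Averaging over her information sets in that period gives
$$E[zp\,\mathbf 1\{z\le\delta^n\}]\ge\ell\delta^n\Pr[z\le\delta^n].$$
For $s\in(0,1]$, apply this to the smallest $n$ with $\delta^n\le s$. Since $\delta^n\ge\delta s$, we obtain (1). ∎

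**Lemma 2.** *The equilibria $\sigma_G$ are Coasian uniformly over $\mathcal G_c$.*

*Proof.* By Lemma 1, $\ell\le P(q)\le h$ and $u_G(v)\le v-\ell$. No buyer pays more than $P(q)$, so the seller's profit is at most $E[zP(q)]$.

She could instead post the prices $h-j(h-\ell)/J$ for $j=1,\ldots,J$. Buyer $q$ would then buy within $J$ periods and pay at least $P(q)-h/J$. Her profit is therefore at least $E[P(q)]-h/J-J(1-\delta)h$. Taking $J=\lceil(1-\delta)^{-1/2}\rceil$ and comparing the two bounds,
$$\ell\,E[1-z]\le E[(1-z)P(q)]\le3h\sqrt{1-\delta}.$$

Let $x=(1-\delta)^{1/4}$, with $\delta$ large enough that $x\le h-\ell$. Values below $\ell+x$ have probability at least $cx$. So some $q$ with $v(q)<\ell+x$ has $E[1-z\mid q]\le3hx/(c\ell)$. Any buyer can imitate this one, which gives
$$u_G(v)\ge v-\ell-x-\frac{3hxv}{c\ell}.$$
The seller's profit is at most $E[v]-E[u_G(v)]\le\ell+x+3h^2x/(c\ell)$. No opening price gives her more than her equilibrium profit. ∎

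**Lemma 3.** *Under (4), advance notice is an equilibrium with the stated profit.*

*Proof.* Condition (4) implies $\nu_n>0$ for $n\ge1$. Hence $W_n$ is nonincreasing and the device is well defined.

*Beliefs.* At the start of a scheduled sale, the seller knows that the buyer rejected when notified, so her belief is $F_k$. At the start of a surprise sale, it is $F_{k'}$. Before any sale, it is $F$ in period 0 and a mixture of $F_k$ and $F_{k'}$ afterward. All these beliefs lie in $\mathcal G_c$ and are determined by public information. Play during a sale, or after a deviation by the seller, is therefore an equilibrium. A deviation gives her at most $\ell+\varepsilon_\delta$.

*The Notified Buyer.* The difference $v-p_\delta-\delta^Nu_{F_k}(v)$ is increasing in $v$ and, by (2), is zero at $k$. A newly notified buyer with $v\ge k$ therefore prefers buying now to waiting for the sale, and also to paying the same price later. A buyer with $v<k$ prefers the sale, and does so all the more as it approaches.

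*The Unnotified Buyer.* The difference
$$v-p_\delta-\delta\big[\lambda_\delta u_{F_{k'}}(v)+(1-\lambda_\delta)(v-p_\delta)\big]$$
is increasing in $v$ and is zero at $k'$. The discounted term is the payoff from waiting one period and then buying, unless a surprise sale has begun. For $v<k'$ this beats buying now, so rejection is optimal. For $v\ge k'$ it is the payoff from a one-shot deviation, which is thus unprofitable.

*The Seller.* Let $M_n$ be the probability that she posts the regular price in period $n$, and let $S_n=M_n-Q_n$ be the probability that she sells at that price. Then $S_0=\mu-\rho f$ and $S_n=f\nu_n$ for $n\ge1$.

Let $Y_n$ be $M_n$ times her continuation payoff from obeying in period $n$. A sale is worth at least $\ell$ to her when it begins, so
$$Y_n\ge S_np_\delta+\delta\big[Y_{n+1}+\ell(Q_n-M_{n+1})\big].$$
Equivalently,
$$Y_n-\ell M_n\ \ge\ S_n(p_\delta-\ell)-(1-\delta)\ell Q_n+\delta(Y_{n+1}-\ell M_{n+1}).\tag{6}$$
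For $n\ge1$, iterate (6) and apply (4):
$$Y_n-\ell M_n\ \ge\ \varepsilon(1-\delta)\sum_{j\ge n}\delta^{j-n}W_j\ \ge\ \varepsilon(1-\delta^N)W_{n+N}.$$
Now $M_n\le W_{n-N}\le\kappa^{-2}W_{n+N}$. Her continuation payoff is therefore at least $\ell+\varepsilon'$, where $\varepsilon'=\varepsilon\kappa^2(1-e^{-L})$ does not depend on $n$ or $\delta$.

For period 0, we have $M_0=1$, and $M_1\ge a(1-\lambda_\delta)$ once $N\ge2$. Thus (6) gives
$$\liminf_{\delta\to 1} Y_0\ge\ell+(\mu-\rho f)(\bar p-\ell)+a\varepsilon'.$$
For $\delta$ near 1, obeying is strictly better than deviating in every period. ∎

**Proposition 1.** *If $\Gamma<e$, expected delay and profit above $\ell$ are $O(1-\delta)$.*

*Proof.* We proceed in three steps.

*Step 1: The buyer limits markups.* The device hears nothing from the buyer, and play continues only after rejections. The messages and prices generated by rejecting forever therefore form a process independent of $v$. Each $w\in[\ell,h]$ faces an optimal stopping problem for this process. Let $z_w$ be the discount factor at an optimal stopping time, using the equilibrium one if $w$ is in the support of $F$.

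The value of rejecting has slope at most $\delta$ in $w$. So whenever $w$ is willing to accept, every higher value strictly prefers to. Hence $z_w$ is nondecreasing in $w$ along each realization.

Consider the moment at which $v$ accepts, and let $\mathcal I$ be his information. No $w<v$ has accepted earlier. The buyer's value at this moment, discounted to period 0, is convex in $w$ and nonnegative at $\ell$. It has subgradient $E[z_w\mid\mathcal I]$ at each $w<v$. Thus $z_v(v-p)\ge\int_\ell^vE[z_w\mid\mathcal I]\,dw$, or
$$z_v(p-\ell)\le E\Big[\int_\ell^v(z_v-z_w)\,dw\ \Big|\ \mathcal I\Big].\tag{7}$$

For any nonincreasing $\varphi\ge0$,
$$\int_\ell^h\varphi(w)F((w,h])\,dw\le\Gamma\ell\int\varphi\,dF.\tag{8}$$
Indeed, (8) holds for indicators of lower intervals by the definition of $\Gamma$, and $\varphi$ is a mixture of these.

Fix $\alpha>0$. Multiply (7) by $e^{-\alpha z_v}$ and take expectations. Since $te^{-\alpha t}\le1/(e\alpha)$, we have $(z_v-z_w)e^{-\alpha z_v}\le e^{-\alpha z_w}/(e\alpha)$. Applying (8) to $\varphi(w)=e^{-\alpha z_w}$ gives
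$$E\big[z(p-\ell)e^{-\alpha z}\big]\le\frac{\Gamma\ell}{e\alpha}\,E[e^{-\alpha z}].\tag{9}$$

*Step 2: The seller requires markups.* By (1), for all $s\in(0,1]$,
$$E\big[z(p-\ell)\mathbf 1\{z\le s\}\big]\ge\ell\,E\big[(s-z)^+\big]-(1-\delta)\ell\Pr[z\le s].$$
Integrate against the measure with density $\alpha e^{-\alpha s}$ on $(0,1)$ and mass $e^{-\alpha}$ at 1. This measure gives $[z,1]$ mass $e^{-\alpha z}$, so
$$E\big[z(p-\ell)e^{-\alpha z}\big]\ge\frac\ell\alpha\big(E[e^{-\alpha z}]-e^{-\alpha}\big)-(1-\delta)\ell\,E[e^{-\alpha z}].\tag{10}$$

*Step 3: Comparison.* Put $d=1-\Gamma/e>0$. Together, (9) and (10) give
$$\big(d-\alpha(1-\delta)\big)\,E\big[e^{\alpha(1-z)}\big]\le1.$$
Take $\alpha=d/(2(1-\delta))$. By Jensen's inequality, $E[1-z]\le A(1-\delta)$, where $A=(2/d)\ln(2/d)$.

Finally, apply (7), and then (8) with $\varphi(w)=1-z_w$:
$$E[zp]-\ell\le E[z(p-\ell)]\le\Gamma\ell\,E[1-z].\qquad∎$$

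**Proposition 2.** *If $\ell$ is an atom and the seller receives messages only in period 0, the outcome is Coasian.*

*Proof.* After period 0, the seller learns only that the buyer has rejected. She can therefore draw her whole price path at the outset. The floor in Lemma 1 holds, almost surely, conditional on her message and this path. Otherwise she would gain by posting just below $\ell$ wherever it failed.

Condition on the message and the path. Let $\theta\le\infty$ be the first period with price $\ell$, and let $s_j$ be the probability of trade in period $j$. A buyer with value $\ell$ does not buy before $\theta$, and every other buyer has bought by $\theta$. So the floor implies, for $n<\theta$,
$$\sum_{n\le j<\theta}\delta^{j-n}s_j(p_j-\ell)\ \ge\ \ell F(\{\ell\})(1-\delta^{\theta-n})\ \ge\ 2\xi(h-\ell)(1-\delta^{\theta-n}),\tag{11}$$
where $\xi=\min\{1,\ \ell F(\{\ell\})/(2(h-\ell))\}$.

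We first show that $\theta$ is bounded. Choose $m$ with $2\xi(1-\delta^m)-\delta^m\ge\xi$. No accepted markup exceeds $h-\ell$, so (11) implies that any $m$ consecutive periods before $\theta$ contain trade with probability at least $\xi$. There can be at most $1/\xi$ disjoint blocks of this kind. Let $T$ be the largest value that $\theta$ takes with positive probability.

The buyer can always obtain the price $\ell$ by period $T$. Any price he accepts in period $j$ therefore satisfies
$$p_j-\ell\le(h-\ell)(1-\delta^{T-j}).\tag{12}$$
Take a path with $\theta=T$. For any $1\le m\le T$, (11) and (12) give
$$\sum_{i=1}^ms_{T-i}\,\frac{1-\delta^i}{1-\delta^m}\ge2\xi .$$
Let $D=\lceil2/\xi\rceil$. If $\delta^m\ge1/2$, the fraction is at most $2i/m$, and hence at most $\xi$ for $i\le m/D$. It follows that $\sum_{m/D<i\le m}s_{T-i}\ge\xi$.

Fix an integer $J>1/\xi$, put $\bar T=D^J$, and suppose that $\delta^{\bar T}\ge1/2$. If $T\ge\bar T$, the choices $m=D,D^2,\ldots,D^J$ give disjoint sets of periods with total probability above one. Hence $T<\bar T$, and (12) bounds the profit. ∎

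**Proposition 3.** *The conjecture fails under (5), and (5) can be satisfied if $R\ge14\ell$.*

*Proof.* Put $\beta=b/L$ and $g=\lambda+\beta$. Take $\rho=1$ and $W_n=\delta^{gn}$ for $n\ge0$. Then $W_{n+N}/W_n\ge\delta^{gN}\to e^{-gL}$, so a suitable $\kappa$ exists.

As $\delta\to1$, uniformly in $n\ge1$,
$$\nu_n=(\beta+o(1))(1-\delta)W_n,\qquad Q_n\le\Big[a+f+a\beta\,\frac{e^{gL}-1}{g}+o(1)\Big]W_n,$$
where the second estimate comes from summing the geometric series in (3). So (4) holds for some $\varepsilon>0$ provided that
$$f\beta(\bar p-\ell)>\ell\Big[a+f+a\beta\,\frac{e^{gL}-1}{g}\Big].$$
As $L\to0$, we have $\beta(\bar p-\ell)\to b(k-\ell)$, $gL\to\gamma+b$, and $\beta/g\to b/(\gamma+b)$. The limiting inequality is (5) multiplied by $b$. Thus Lemma 3 applies for a small fixed $L$.

Now suppose that $R\ge14\ell$. Let $k$ maximize $(k-\ell)F([k,h])$. Comparison with the monopoly price gives $(k-\ell)\mu\ge R-\ell\ge13\ell$.

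Take $k'=2k-\ell$, so that $\gamma=2$. The optimality of $k$ gives $F([k',h])\le\mu/2$, so $f\ge\mu/2$. The left side of (5) is then at least $6.5\ell$. With $b=1/2$, the right side is at most $\ell\,[2+(e^{2.5}-1)/2.5]<6.48\ell$. ∎

**Proposition 4.** *For large $R/\ell$, the seller can earn $R-\ell\ln(R/\ell)-\eta\ell$.*

*Proof.* Normalize $\ell=1$ and assume $R\ge4$. Let $k$ be a monopoly price, so that $\mu k=R$ and $k\ge R$. Put
$$L=\ln R,\qquad k'=k(1+L^{-3}),\qquad y=aL+\eta,\qquad \rho=\frac{y}{f(\bar p-1)}.$$

*Estimates.* Since $k'F([k',h])\le\mu k$, we have $f\ge\mu/(L^3+1)$. Also, $\bar p-1=(1-1/R)(k-1)\ge k/2$ and $k-\bar p\le k/R$. Hence
$$\lambda\le2\big(L^{-3}+R^{-1}\big),\qquad \rho\le\frac{2(L+\eta)(L^3+1)}{R},\qquad \frac L{\bar p-1}\le\frac{2L}R .$$
These bounds depend on $F$ only through $R$, and $y\le L+\eta$. So for all $R$ above some $K(\eta)$, we have $\rho<1$ and
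$$y\Big[\rho+\lambda L+\frac L{\bar p-1}\Big]<\eta .\tag{13}$$

*The Schedule.* For $j\ge0$ and $0\le i\le N$, set
$$W_{jN+i}=\rho^{\,j+1}\Big[1-(1-\rho)\frac iN\Big].$$
Then $W_{n+N}\ge\rho^2W_n$ for all $n$. For $n=jN+i$ with $1\le i\le N$,
$$\nu_n\ge\rho^{\,j+1}\Big[\frac{1-\rho}N-\lambda_\delta\Big]=\rho^{\,j+1}(1-\delta)\Big[\frac{1-\rho}L-\lambda+o(1)\Big],$$
where the error term does not depend on $n$. By (3), $Q_n\le\rho^{\,j}(a+f\rho)$. Thus (4) holds for some $\varepsilon>0$ provided that
$$\frac yL(1-\rho-\lambda L)>a+\frac y{\bar p-1}.$$
Since $y=aL+\eta$, this is exactly (13).

*The Profit.* By Lemma 3, the limiting profit exceeds
$$1+\mu(\bar p-1)-y\ =\ 1+(1-1/R)(R-\mu)-(1-\mu)L-\eta\ \ge\ R-\mu-(1-\mu)L-\eta .$$
Because $L\ge1$, this is at least $R-L-\eta$. ∎

**Proposition 5.** *No guarantee above $R-\ell\ln(R/\ell)$ is possible.*

*Proof.* Integrate (1) against $ds/s^2$ on $(0,1]$. By Tonelli's theorem, trade occurs almost surely and $E[p(1-z)]\ge\delta\ell\,E[\ln(1/z)]$. That is,
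$$E[zp]\le E[p]-\delta\ell\,E[\ln(1/z)].\tag{14}$$

Under $F^\mu$, put $h=R/\mu$ and $x=E[z\mid v=\ell]>0$. The low-value buyer pays exactly $\ell$, and the high-value buyer can imitate him. Therefore
$$E[h-p\mid v=h]\ge E[z(h-p)\mid v=h]\ge x(h-\ell).$$
By Jensen's inequality, $E[\ln(1/z)]\ge(1-\mu)\ln(1/x)$.

Write $B=\delta(1-\mu)\ell$. Substituting both bounds in (14), and then maximizing over $x>0$,
$$E[zp]\ \le\ R+(1-\mu)\ell-x(R-\mu\ell)+B\ln x\ \le\ R+(1-\mu)\ell-B-B\ln\frac{R-\mu\ell}{B}.$$
Let $\delta\to1$ and then $\mu\to0$. ∎
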